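# Functorially finite rigid subcategories: counterexamples to a question of Auslander, Smalø and Iyama, and a finiteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a functorially finite extension-closed subcategory of modules over a finite-dimensional algebra can have infinitely many indecomposable Ext-projectives. For every $n\ge2$ we construct an $n$-precluster tilting subcategory with no additive generator. We also construct an infinite functorially finite $n$-rigid subcategory that resolves every module in length at most $2n-1$. In the other direction, a functorially finite subcategory $\mathcal C$ over any Artin algebra has only finitely many indecomposables $X$ of Loewy length at most $n$ with $\mathrm{Ext}^i(X,\mathcal C)=0$ for $0<i<n$. The same argument shows that an $n$-cluster tilting subcategory has an additive generator if and only if the algebra has representation dimension at most $n+1$.

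## 1. Introduction

Let $\Lambda$ be an Artin algebra and $D$ the usual duality. Subcategories are full and closed under finite sums and summands. A subcategory $\mathcal C\subseteq\operatorname{mod}\Lambda$ is *finite* if it has finitely many indecomposables up to isomorphism. It is *$n$-rigid* if $\mathrm{Ext}^i(\mathcal C,\mathcal C)=0$ for $0<i<n$. A *$\mathcal C$-resolution* is a resolution by objects of $\mathcal C$ that stays exact under $\mathrm{Hom}(\mathcal C,-)$.

Iyama [I1] built higher Auslander–Reiten theory on maximal $(n-1)$-orthogonal subcategories, now called *$n$-cluster tilting*. By [I1, 2.2.2], these are the functorially finite $n$-rigid subcategories $\mathcal C$ containing $\Lambda\oplus D\Lambda$ such that every module has a $\mathcal C$-resolution of length at most $n-1$. The theory allows $\mathcal C$ to be infinite, but for $n\ge2$ every known example is finite. Iyama asks the following two questions in [I3, §2.5]. The second goes back to Auslander and Smalø [AS].

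**Question 1.** Is every $n$-cluster tilting subcategory with $n\ge2$ finite?

**Question 2.** Does every functorially finite extension-closed subcategory have only finitely many indecomposable Ext-projectives and Ext-injectives?

A 2-rigid subcategory is extension-closed, and all its objects are Ext-projective and Ext-injective. So, as Iyama observes, a positive answer to Question 2 would settle Question 1.

**Previous results.** Question 2 has a positive answer for torsion classes [AS]. Iyama proved that all 2-rigid subcategories are finite if $\operatorname{rep.dim}\Lambda\le3$ [I2, 5.5.1]. Question 1 has been reformulated in terms of purity and filtered colimits [EN, FN]. Without functorial finiteness, infinite $n$-rigid subcategories are known, such as the preprojective modules over $n$-representation infinite algebras [HIO]. I know of no earlier infinite 2-rigid subcategory of $\operatorname{mod}\Lambda$ that is functorially finite.

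### New results

Iyama and Solberg [IS] call $\mathcal C$ *$n$-precluster tilting* if it is functorially finite, is $n$-rigid, contains $\Lambda\oplus D\Lambda$, and is stable under $\tau_n=\tau\Omega^{n-1}$ and $\tau_n^-=\tau^-\Omega^{-(n-1)}$.

**Theorem A.** *Let $k$ be algebraically closed and $n\ge2$. Let $A$ be the canonical algebra of type $(3,3,3)$, or of type $(2,4,4)$ if $\operatorname{char}k=3$. Put $\Lambda=A^{\otimes n}$, and let $B=\Lambda\ltimes D\Lambda$ be its trivial extension.*

1. *The symmetric algebra $B$ has an infinite $n$-precluster tilting subcategory.*
2. *There is an infinite functorially finite $n$-rigid subcategory $\mathcal C\subseteq\operatorname{mod}\Lambda$ containing $\Lambda\oplus D\Lambda$ such that every module has a $\mathcal C$-resolution of length at most $2n-1$. All but finitely many indecomposables of $\mathcal C$ have projective dimension at most $n$.*

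*In particular, Question 2 has a negative answer.*

An $n$-precluster tilting subcategory that resolves every module in finite length is $n$-cluster tilting. This holds because its Ext-orthogonal category is Frobenius [IS]. Theorem A shows that neither $\tau_n^{\pm}$-stability nor finite resolution length forces finiteness on its own.

For the positive result, put
$$\mathcal P_n(\mathcal C)=\{X\in\mathcal C\text{ indecomposable}:\ \mathrm{Ext}^i(X,\mathcal C)=0\text{ for }0<i<n\}/\cong .$$
For a module $G$, let $[G]_n$ be the class of direct summands of modules that have a filtration of length at most $n$ with factors in $\operatorname{add}G$.

**Theorem B.** *Let $\Lambda$ be any Artin algebra, $\mathcal C\subseteq\operatorname{mod}\Lambda$ functorially finite, $G\in\operatorname{mod}\Lambda$ and $n\ge1$. Then only finitely many members of $\mathcal P_n(\mathcal C)$ lie in $[G]_n$.*

This is sharp: $[G]_n$ cannot be replaced by $[G]_{n+1}$ (see §7).

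**Corollary C.** *Let $\Lambda$ be an Artin algebra.*

1. *If $\operatorname{rad}^n\Lambda=0$ or $\operatorname{rep.dim}\Lambda\le n+1$, then $\mathcal P_n(\mathcal C)$ is finite for every functorially finite $\mathcal C$.*
2. *An $n$-cluster tilting subcategory is finite if and only if $\operatorname{rep.dim}\Lambda\le n+1$. It is finite whenever $\operatorname{rad}^n\Lambda=0$.*
3. *Every functorially finite subcategory $\mathcal C$ with $\mathrm{Ext}^{>0}(\mathcal C,\mathcal C)=0$ is finite.*
4. *Every contravariantly finite resolving subcategory has only finitely many indecomposable Ext-injectives. Thus Question 2 has a positive answer for resolving subcategories.*

Question 1 is not settled here in general. The subcategories in Theorem A are not $n$-cluster tilting.

**Method.** On a tubular curve, bundles of different slopes have morphisms in one direction and extensions in the other. Taking $n$-th external powers moves those extensions to degree $n$, which gives rigidity. For functorial finiteness, we move a rational slope to infinity by an autoequivalence and use Serre vanishing to approximate one given object. Nested intervals of slopes then handle all objects in turn.

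The use of limiting slopes was suggested by Polishchuk's work on elliptic curves [Po], and the passage to trivial extensions by Darpö–Iyama [DI]. Theorem B applies the ghost lemma, familiar from [Ro], to Iyama's sink sequences [I1, 3.1].

## 2. Proof of Theorem B and Corollary C

We recall some standard facts about functors [Au]. Let $\mathcal C$ be contravariantly finite in an abelian or triangulated category. Then $\mathcal C$ has weak kernels, and each $\mathrm{Hom}(-,M)|_{\mathcal C}$ is finitely presented. The finitely presented contravariant functors on $\mathcal C$ are closed under kernels, cokernels and extensions, and they have resolutions by representable functors. The dual statements hold if $\mathcal C$ is covariantly finite.

Now let $\mathcal C\subseteq\operatorname{mod}\Lambda$ be functorially finite. For indecomposable $X\in\mathcal C$, let $S_X=\mathrm{Hom}(-,X)/\operatorname{rad}(-,X)$ be the simple contravariant functor on $\mathcal C$. A finitely presented covariant functor $F$ has a minimal projective resolution with terms $\mathrm{Hom}(Y_i,-)$, where $Y_i\in\mathcal C$. Then $\mathrm{Tor}_i^{\mathcal C}(S_X,F)=S_X(Y_i)$, so
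$$\mathrm{Tor}_i^{\mathcal C}(S_X,F)\ne0\iff X\text{ is a summand of }Y_i.\tag{1}$$

### Proof of Theorem B

We may assume that $\Lambda$ is a summand of $G$.

**Step 1: sink sequences are almost always exact.** Let $X\in\mathcal C$ be indecomposable. Take a right almost split map $E\to X$ in $\operatorname{mod}\Lambda$ and compose it with a right $\mathcal C$-approximation $C_0\to E$. The resulting map $C_0\to X$ induces a surjection onto $\operatorname{rad}(-,X)$ on $\mathcal C$.

Put $K_0=X$. Inductively, let $K_{i+1}=\ker(C_i\to K_i)$ and choose a right $\mathcal C$-approximation $C_{i+1}\to K_{i+1}$. The complex $\cdots\to C_1\to C_0\to X$ represents a projective resolution of $S_X$.

Each functor $F_r=\mathrm{Ext}^r(G,-)|_{\mathcal C}$ is finitely presented. For $r\geq1$ it is the cokernel of a map $\mathrm{Hom}(P,-)\to\mathrm{Hom}(\Omega^rG,-)$ with $P$ projective. By (1), for all but finitely many $X$, the sequences
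$$F_r(C_n)\to\cdots\to F_r(C_0)\to F_r(X)\to0\qquad(0\le r<n)\tag{2}$$
are exact. Fix such an $X$ in $\mathcal P_n(\mathcal C)$. We show that $X\notin[G]_n$.

Since $\Lambda$ is a summand of $G$, the case $r=0$ of (2) gives short exact sequences
$$0\to K_{i+1}\to C_i\to K_i\to0\qquad(0\le i<n).$$
Write $\delta:\mathrm{Ext}^i(-,K_i)\to\mathrm{Ext}^{i+1}(-,K_{i+1})$ for the connecting maps.

**Step 2: each $\delta$ vanishes on $G$.** We show by induction on $i<n$ that $\mathrm{Ext}^i(G,C_i)\to\mathrm{Ext}^i(G,K_i)$ is onto. For $i=0$ this is part of (2).

For $i\ge1$, the induction hypothesis says that $\mathrm{Ext}^i(G,K_i)\to\mathrm{Ext}^i(G,C_{i-1})$ is injective. Its image consists of cycles of the complex (2) with $r=i$. By exactness, these cycles come from $\mathrm{Ext}^i(G,C_i)$, which proves surjectivity.

**Step 3: the ghost argument.** Let $M$ have a filtration of length $m$ with factors in $\operatorname{add}G$. We claim that $\delta^m$ vanishes on $\mathrm{Ext}^i(M,K_i)$ whenever $i+m\le n$.

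Take $0\to M'\to M\to M''\to0$ with $M'\in\operatorname{add}G$ and $M''$ filtered in length $m-1$. For $x\in\mathrm{Ext}^i(M,K_i)$, the class $\delta x$ restricts to zero on $M'$ by Step 2. Hence it comes from $M''$, and $\delta^{m-1}$ kills it by induction. In particular, $\delta^n$ vanishes on $\mathrm{Hom}(M,X)$ for all $M\in[G]_n$.

**Step 4: $\delta^n(\mathrm{id}_X)\neq0$.** The map $C_0\to X$ does not split, so $\delta(\mathrm{id}_X)\ne0$. For $0<i<n$, the kernel of $\delta$ on $\mathrm{Ext}^i(X,K_i)$ is the image of $\mathrm{Ext}^i(X,C_i)=0$. Hence $\delta^n(\mathrm{id}_X)\ne0$, and $X\notin[G]_n$ by Step 3. ∎

**Lemma 2.1.** *For every module $M$ and $m\ge1$ there is a module $G_m$ with the following property. If $0\to M_{m-1}\to\cdots\to M_0\to X\to0$ is exact with all $M_i\in\operatorname{add}M$, then $X\in[G_m]_m$.*

*Proof.* Take $G_m=D\Lambda\oplus\bigoplus_{i=0}^{m-1}\Omega^{-i}M$ and use induction on $m$. Put $Y=\ker(M_0\to X)$, so $Y\in[G_{m-1}]_{m-1}$. The horseshoe lemma gives $\Omega^{-1}Y\in[G_m]_{m-1}$. Pushing out along an injective envelope $Y\to I$ gives an exact sequence $0\to M_0\to X\oplus I\to\Omega^{-1}Y\to0$. ∎

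### Proof of Corollary C

(1) If $\operatorname{rad}^n\Lambda=0$, then $\operatorname{mod}\Lambda=[\Lambda/\operatorname{rad}\Lambda]_n$. If $\operatorname{rep.dim}\Lambda\le n+1$, some generator-cogenerator resolves every module in length at most $n-1$. Lemma 2.1 then gives $\operatorname{mod}\Lambda=[G]_n$ for some $G$. In both cases Theorem B applies.

(2) Sufficiency follows from (1). Conversely, if $\operatorname{add}M$ is $n$-cluster tilting, then $\operatorname{gl.dim}\mathrm{End}(M)\le n+1$ by [I1, 3.6.2].

(3) Apply (1) with $n$ the Loewy length of $\Lambda$.

(4) A contravariantly finite resolving subcategory $\mathcal X$ is also covariantly finite [KS]. It is closed under syzygies, so every Ext-injective $I\in\mathcal X$ satisfies $\mathrm{Ext}^{>0}(\mathcal X,I)=0$. Apply (1) to $D\mathcal X$ over $\Lambda^{\rm op}$, with $n$ the Loewy length. The Ext-projectives of $\mathcal X$ are just the projective modules. ∎

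## 3. Powers of a tubular curve

From now on $k,n,A,\Lambda$ are as in Theorem A.

### 3.1 The curve

Let $\mathbb X$ be the weighted projective line of the same type as $A$. Its weights are invertible in $k$, so it is a smooth proper tame Deligne–Mumford curve with coarse space $\mathbb P^1$. Let $p\in\{3,4\}$ be the least common multiple of the weights. Let $\mathcal O(1)$ be the pullback of $\mathcal O_{\mathbb P^1}(1)$; it has degree $p$. Write $\mu=\deg/\operatorname{rk}$ for the slope.

We use the following results of Geigle–Lenzing [GL] and Lenzing–Meltzer [LM1, LM2].

**(T1)** The category $\operatorname{coh}\mathbb X$ is hereditary, and its derived category has Serre functor $-\otimes\omega[1]$. The line bundle $\omega$ has degree $0$ and order $p$. Also $R\Gamma(\mathcal O)=k$.

**(T2)** Every indecomposable sheaf is semistable, and it is a vector bundle exactly when its slope is finite. Hence, for indecomposable $E,F$ with $\mu E<\mu F$,
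$$\mathrm{Hom}(F,E)=0=\mathrm{Ext}^1(E,F).$$
The Riemann–Roch formula is $\sum_{a=0}^{p-1}\chi(E\otimes\omega^a,F)=\operatorname{rk}E\deg F-\deg E\operatorname{rk}F$.

**(T3)** There is a tilting bundle $T$ with $\mathrm{End}(T)=A$. It is a sum of line bundles with slopes in $[0,p]$, and $\operatorname{gl.dim}A=2$.

**(T4)** For every $q\in\mathbb Q$ there is an autoequivalence of $D^b(\operatorname{coh}\mathbb X)$ that acts on $(\deg,\operatorname{rk})$ by a matrix in $SL_2(\mathbb Z)$ whose Möbius transformation sends $\infty$ to $q$.

By [Ri], the autoequivalence in (T4) can be chosen *standard*, that is, given on $D^b(\operatorname{mod}A)$ by a two-sided tilting complex.

For $J\subseteq\mathbb R$, let $\mathcal V(J)$ be the category of bundles whose indecomposable summands all have slope in $J$.

**Lemma 3.1.** *Let $I\subseteq\mathbb R$ be a nonempty open interval. There are a standard autoequivalence $\Phi$, a number $c$, and a continuous strictly increasing map $g:(-\infty,c)\to I$ such that $\Phi\mathcal V(J)=\mathcal V(g(J))$ for all $J\subseteq(-\infty,c)$. The same holds with $(c,\infty)$ in place of $(-\infty,c)$.*

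*Proof.* Choose $q\in I\cap\mathbb Q$, and take $\Phi$ and its Möbius transformation $g$ from (T4). For $c\ll0$, the map $g$ is continuous and increasing on $(-\infty,c)$, with values in $I$.

Let $E$ be an indecomposable bundle with $\mu E<c$. Since $\operatorname{coh}\mathbb X$ is hereditary, $\Phi E=E'[s(E)]$ for an indecomposable bundle $E'$ of slope $g(\mu E)$. Since $\Phi$ commutes with the Serre functor, $s(E\otimes\omega)=s(E)$.

Suppose $\mu E<\mu F<c$. By Riemann–Roch, $\mathrm{Hom}(E\otimes\omega^a,F)\ne0$ for some $a$. By (T2), morphisms from $E'\otimes\omega^a$ to shifts of $F'$ occur only in degree $0$. Hence $s(E)=s(F)$. So $s$ is constant, and after shifting $\Phi$ we have $s=0$.

Conversely, let $F'$ be an indecomposable bundle with slope in $g(J)$. Then $\Phi^{-1}F'$ is a shift of an indecomposable bundle with slope in $J$, and the shift is zero by what we just proved. The proof for $(c,\infty)$ is the same. ∎

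Call a bundle $E$ on $\mathbb X$ *generating* if $\mathrm{Hom}(E,S)\ne0$ for every simple sheaf $S$. Equivalently, each fibre of $E$ contains every character of the stabilizer group. The bundle $T$ is generating.

**Lemma 3.2.** *There is a generating bundle $E$ such that $R\mathrm{Hom}(E,E\otimes\omega^a)$ is $k$ for $a\equiv0$, is $k[-1]$ for $a\equiv1$, and is zero for all other $a$ modulo $p$.*

*Proof.* A line bundle of degree zero with a nonzero section is trivial. So by (T1), every line bundle has the stated $R\mathrm{Hom}$ property. Autoequivalences preserve this property.

Take $\Phi$ as constructed in Lemma 3.1, and put $E=\Phi(\mathcal O(-N))$ with $N\gg0$. This is a bundle. For a simple sheaf $S$, the object $\Phi^{-1}S$ has nonzero rank, because $g(\infty)\ne\infty$. We have
$$\dim\mathrm{Hom}(E,S)=\chi(E,S)=\chi(\mathcal O,\Phi^{-1}S)+N\operatorname{rk}\Phi^{-1}S .$$
The simple sheaves have only finitely many classes in $K_0$. So for large $N$ this number is nonzero for all $S$. ∎

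### 3.2 The product

Put $\mathbb Y=\mathbb X^n$ and $\mathcal D=D^b(\operatorname{coh}\mathbb Y)$. The category $\operatorname{coh}\mathbb Y$ has global dimension $n$. The Serre functor of $\mathcal D$ is $-\otimes\omega_{\mathbb Y}[n]$, where $\omega_{\mathbb Y}=\omega^{\boxtimes n}$. Write $V(N)=V\otimes\mathcal O(N)^{\boxtimes n}$ and
$$\mathcal E(J)=\operatorname{add}\{E_1\boxtimes\cdots\boxtimes E_n: E_i\in\mathcal V(J)\}.$$
Write $J<J'$ if every element of $J$ is smaller than every element of $J'$. In that case (T2) and the Künneth formula give
$$\mathrm{Ext}^i(\mathcal E(J),\mathcal E(J'))=0\quad(i\ne0),\qquad \mathrm{Ext}^i(\mathcal E(J'),\mathcal E(J))=0\quad(i\ne n).\tag{3}$$

Call a bundle $V$ on $\mathbb Y$ *generating* if each fibre contains every character of the stabilizer. Then $V^\vee$ is also generating. If $E$ is generating on $\mathbb X$, then $E^{\boxtimes n}$ is generating on $\mathbb Y$. For generating $V$, each coherent sheaf is a quotient of a finite sum of copies of $V(N)$, for all $N\ll0$. This follows from [OS, §5] and Serre's theorem on $(\mathbb P^1)^n$.

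In particular, every coherent sheaf has a possibly infinite resolution by objects of $\mathcal E(\mathbb R)$. Since the global dimension is finite, external products generate $\mathcal D$ as a thick subcategory. Hence $T^{\boxtimes n}$ is a tilting bundle, and we use it to identify
$$\mathcal D=D^b(\operatorname{mod}\Lambda).$$
By (3), the objects of $\mathcal E((p,\infty))$ are $\Lambda$-modules.

Let $\Phi$ be a standard autoequivalence. The $n$-th tensor power over $k$ of its two-sided tilting complex defines an autoequivalence $\Phi^{\otimes n}$ of $\mathcal D$, and
$$\Phi^{\otimes n}(E_1\boxtimes\cdots\boxtimes E_n)\cong\Phi E_1\boxtimes\cdots\boxtimes\Phi E_n.$$

**Lemma 3.3.** *Let $V\in\mathcal E(\mathbb R)$ be generating and let $M\in\mathcal D$.*

1. *For every $N\ll0$ there are $c'\in\mathbb R$ and $u:V(N)^m\to M$ such that every morphism from an object of $\mathcal E((-\infty,c'))$ to $M$ factors through $u$.*
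2. *For every $N\gg0$ there are $c'\in\mathbb R$ and $v:M\to V(N)^m$ such that every morphism from $M$ to an object of $\mathcal E((c',\infty))$ factors through $v$.*

*Proof.* We first show that for each coherent sheaf $F$ there is $c$ with
$$\mathrm{Ext}^{>0}(\mathcal E((-\infty,c)),F)=0.\tag{4}$$
Choose an exact sequence $0\to F'\to L_{n-1}\to\cdots\to L_0\to F\to0$ with $L_i\in\mathcal E(\mathbb R)$. Choose $c$ such that all $L_i$ lie in $\mathcal E([c,\infty))$. For $E\in\mathcal E((-\infty,c))$ and $i>0$, formula (3) and dimension shifting give $\mathrm{Ext}^i(E,F)\cong\mathrm{Ext}^{i+n}(E,F')=0$.

Now apply (4) to the finitely many nonzero cohomology sheaves of $M$. By the hypercohomology spectral sequence, there is $c$ such that
$$\mathcal H^0:\mathrm{Hom}_{\mathcal D}(E,M)\longrightarrow\mathrm{Hom}(E,\mathcal H^0M)\tag{5}$$
is bijective for all $E\in\mathcal E((-\infty,c))$.

For $N\ll0$, the bundle $V(N)$ lies in $\mathcal E((-\infty,c))$ and there is a surjection $V(N)^m\to\mathcal H^0M$. Lift it to $u:V(N)^m\to M$ by (5). Choose $c'\le c$ so that (4) holds for the kernel of this surjection.

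Let $f:E\to M$ be a morphism with $E\in\mathcal E((-\infty,c'))$. Then $\mathcal H^0f$ lifts to a map $f':E\to V(N)^m$. By (5), $uf'=f$. This proves (1).

For (2), apply (1) to $V^\vee$ and $M^\vee$. The duality $R\mathcal Hom(-,\mathcal O_{\mathbb Y})$ exchanges $\mathcal E(J)$ and $\mathcal E(-J)$. ∎

## 4. The construction

**Proposition 4.1.** *Let $E_1,\dots,E_r$ be bundles on $\mathbb X$, with $E_1$ generating. Suppose that $V=\bigoplus_sE_s^{\boxtimes n}$ satisfies $\mathrm{Ext}^1(V,V)=0$. Then there are autoequivalences $\Theta_j$ of $D^b(\operatorname{coh}\mathbb X)$ and compact intervals $K_j\subset(p,\infty)$, for $j\ge1$, such that:*

- *$K_2<K_4<K_6<\cdots<K_5<K_3<K_1$;*
- *$\Theta_jE_s\in\mathcal V(K_j)$ for all $j$ and $s$;*
- *with $W_j=\bigoplus_s(\Theta_jE_s)^{\boxtimes n}$, the subcategory $\mathcal W=\operatorname{add}\{W_j:j\ge1\}$ is infinite and functorially finite in $\mathcal D$.*

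*Proof.* **Step 1: a countable list of test objects.** Let $k_0\subseteq k$ be the algebraic closure of the prime field. The algebra $\Lambda$ is defined over $k_0$. So $\Gamma=\mathrm{Aut}(k/k_0)$ acts on $\mathcal D$ by additive autoequivalences.

An object of $\mathcal D$ is a bounded complex of finitely generated projective $\Lambda$-modules. It is therefore specified by discrete data and a finite tuple of scalars. Since $k$ is algebraically closed, two tuples with the same ideal of polynomial relations over $k_0$ are $\Gamma$-conjugate. There are only countably many such ideals. Choose $M_1,M_2,\dots$ meeting every $\Gamma$-orbit of isomorphism classes in $\mathcal D$.

**Step 2: nested intervals.** Put $I_0=(p,\infty)$. We construct $\Theta_j$, $K_j$ and a nonempty open interval $I_j$ with $K_j\cup I_j\subseteq I_{j-1}$.

Suppose $j=2i-1$. Apply Lemma 3.1 to $I_{j-1}$, obtaining $\Phi$ and $g:(-\infty,c)\to I_{j-1}$. Put $\Psi=\Phi^{\otimes n}$. Choose $N\ll0$ such that:

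- Lemma 3.3(1) applies to $\Psi^{-1}M_i$;
- all $E_s(N)$ lie in $\mathcal V([a,b])$ for some $a\le b<c$.

Decrease the number $c'$ from Lemma 3.3 so that $c'<a$. Define
$$\Theta_j=\Phi(-\otimes\mathcal O(N)),\qquad K_j=g([a,b]),\qquad I_j=g((-\infty,c')).$$
Then $I_j<K_j$ and $W_j\cong\Psi(V(N))$. Moreover $\Psi\mathcal E((-\infty,c'))=\mathcal E(I_j)$. Applying $\Psi$ to the morphism $u$ of Lemma 3.3 gives:

> (R$_i$) There is $u_i:W_{2i-1}^{\,m}\to M_i$ through which every morphism from $\mathcal E(I_{2i-1})$ to $M_i$ factors.

For $j=2i$, use instead the half-line $(c,\infty)$ in Lemma 3.1, together with Lemma 3.3(2). Then $K_j<I_j$, and:

> (L$_i$) There is $v_i:M_i\to W_{2i}^{\,m}$ through which every morphism from $M_i$ to $\mathcal E(I_{2i})$ factors.

Since $K_l\subseteq I_j$ for $l>j$, the intervals $K_j$ are ordered as stated. The objects $W_j$ are nonzero, and by (3) no two of them share a summand. Hence $\mathcal W$ is infinite.

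**Step 3: approximations of the test objects.** For $l>2i-1$ we have $W_l\in\mathcal E(I_{2i-1})$. So every map $W_l\to M_i$ factors through $u_i$, by (R$_i$). Adding the evaluation maps for the finitely many remaining $l$ gives a right $\mathcal W$-approximation
$$W_{2i-1}^{\,m}\oplus\bigoplus_{l\le2i-1}\mathrm{Hom}(W_l,M_i)\otimes_kW_l\longrightarrow M_i.$$
In the same way, (L$_i$) gives a left $\mathcal W$-approximation of $M_i$.

**Step 4: approximations of all objects.** Each $W_j$ is a $\Lambda$-module. By Künneth, $\mathrm{Ext}^1(W_j,W_j)\cong\mathrm{Ext}^1(V,V)=0$. By Voigt's lemma, the orbit of $W_j$ in its module variety is open. That variety is defined over the algebraically closed field $k_0$, so its $k_0$-points are dense. Hence $W_j$ is defined over $k_0$, and $\mathcal W$ is $\Gamma$-stable.

Every object of $\mathcal D$ is isomorphic to a $\Gamma$-translate of some $M_i$. Translating the approximations of Step 3 completes the proof. ∎

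## 5. Proof of Theorem A(1)

Take $E$ from Lemma 3.2 and put
$$V=\bigoplus_{a=0}^{p-1}(E\otimes\omega^a)^{\boxtimes n}.$$
By Künneth, $\mathrm{Ext}^i(V,V)=0$ for $i\notin\{0,n\}$. As $n\ge2$, Proposition 4.1 applies. Each $\Theta_j$ commutes with $-\otimes\omega$. Together with (3), this gives, for all $j$ and $l$,
$$W_j\otimes\omega_{\mathbb Y}\cong W_j,\qquad \mathrm{Hom}_{\mathcal D}(W_j,W_l[i])=0\quad(i\notin\{0,n\}).\tag{6}$$

Grade $B$ by placing $D\Lambda$ in degree one. Happel's theorem [Ha] identifies $\mathcal D$ with the stable category of graded $B$-modules. Under this identification, a generator of the group of grading shifts becomes the Serre functor followed by $[1]$, that is,
$$F=-\otimes\omega_{\mathbb Y}[n+1].$$
Forgetting the grading therefore gives a triangle functor $\rho:\mathcal D\to\underline{\operatorname{mod}}\,B$ with $\rho F\cong\rho$ and natural isomorphisms
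$$\underline{\mathrm{Hom}}_B(\rho M,\rho N)\cong\bigoplus_{t\in\mathbb Z}\mathrm{Hom}_{\mathcal D}(M,F^tN).\tag{7}$$
Let $\mathcal C=\operatorname{add}\{B,\rho W_1,\rho W_2,\dots\}\subseteq\operatorname{mod}B$. It contains $B\cong DB$.

**Rigidity and infiniteness.** By (6) and (7),
$$\underline{\mathrm{Hom}}_B(\rho W_j,\rho W_l[i])\cong\bigoplus_t\mathrm{Hom}_{\mathcal D}(W_j,W_l[i+t(n+1)]).$$
This vanishes unless $i\equiv0$ or $i\equiv n$ modulo $n+1$. So $\mathcal C$ is $n$-rigid. For $i=0$ only $t=0$ contributes, so $\rho$ is fully faithful on $\mathcal W$. Hence $\mathcal C$ is infinite.

**Stability.** Since $B$ is symmetric, $\tau_n=\Omega^{n+1}$ and $\tau_n^-=\Omega^{-(n+1)}$. By (6),
$$\rho W_j[n+1]\cong\rho(FW_j)\cong\rho W_j .$$
So $\mathcal C$ is stable under $\tau_n$ and $\tau_n^-$.

**Functorial finiteness.** Modules over $B$ need not be gradable, so an extra argument is required. Call $Z\in\underline{\operatorname{mod}}\,B$ *good* if the functor $\underline{\mathrm{Hom}}_B(\rho(-),Z[i])$ on $\mathcal W$ is finitely presented for every $i$.

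For $M\in\mathcal D$, formula (7) gives
$$\underline{\mathrm{Hom}}_B(\rho(-),\rho M)|_{\mathcal W}\cong\bigoplus_t\mathrm{Hom}_{\mathcal D}(-,F^tM)|_{\mathcal W}.$$
Only finitely many summands are nonzero, because $\mathcal W$ consists of sheaves and $\operatorname{coh}\mathbb Y$ has finite global dimension. Each summand is finitely presented by Proposition 4.1. Hence gradable modules are good. In particular, the simple $B$-modules are good.

Finitely presented functors on $\mathcal W$ are closed under kernels, cokernels and extensions. By the long exact sequence of a triangle, an extension of good objects is good. So every $B$-module is good.

Thus every module has a right $\mathcal C$-approximation in the stable category. Adding a projective cover gives one in $\operatorname{mod}B$. The dual argument, with injective envelopes, gives left approximations. ∎

## 6. Proof of Theorem A(2)

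Apply Proposition 4.1 to the single bundle $T$, and put $T_j=\Theta_jT$. In $D^b(\operatorname{coh}\mathbb X)=D^b(\operatorname{mod}A)$, consider the ordered family
$$A=T<T_2<T_4<\cdots<T_3<T_1<DA=T\otimes\omega[1].\tag{8}$$
Each member is an $A$-module and a tilting object with endomorphism algebra $A$. For $U<U'$ in this family,
$$\mathrm{Hom}(U,U'[i])=0\quad(i\ne0),\qquad\mathrm{Hom}(U',U[i])=0\quad(i\le0).\tag{9}$$
If $U'$ is a bundle, this is (T2). If $U'=DA$, the first statement holds because $DA$ is injective, and the second because $DA$ is a sheaf shifted by $[1]$.

Let
$$\mathcal C=\operatorname{add}\{U^{\boxtimes n}:U\text{ in the family (8)}\}=\operatorname{add}\{\Lambda,D\Lambda,W_1,W_2,\dots\}.$$
This subcategory is infinite and functorially finite in $\operatorname{mod}\Lambda$, by Proposition 4.1. It is $n$-rigid by (9) and Künneth.

We use the following consequence of heredity. If $U$ is a tilting bundle on $\mathbb X$, then every indecomposable $\mathrm{End}(U)$-module corresponds to an object $L$ or $L[1]$, where $L$ is an indecomposable sheaf. In particular $\mathrm{Ext}^2_A(T_j,-)=0$. Hence $\operatorname{pd}_AT_j\le1$ and $\operatorname{pd}_\Lambda W_j\le n$.

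It remains to bound the length of $\mathcal C$-resolutions. Call an object *$U$-simple* if it corresponds to a simple $\mathrm{End}(U)$-module under $R\mathrm{Hom}(U,-)$. Every $U'\neq T$ in (8) has an immediate predecessor, and that predecessor is a bundle.

**Step 1.** *Let $U$ be the immediate predecessor of $U'$, and let $s$ be $U'$-simple. Then $s$ is isomorphic to a complex over $\operatorname{add}U'$ in degrees $[-2,0]$, and also to a complex over $\operatorname{add}U$ in degrees $[-2,0]$.*

The first claim holds because $\operatorname{gl.dim}A=2$. Together with (9), it shows that $R\mathrm{Hom}(U,s)$ has no cohomology in positive degrees. So the minimal complex over $\operatorname{add}U$ representing $s$ lies in degrees $\le0$. It remains to show that $\mathrm{Hom}(s,t[i])=0$ for all $i\ge3$ and all $U$-simple $t$.

If $U'$ is a bundle, this follows from heredity, since $s$ and $t$ are sheaves shifted by $0$ or $1$.

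If $U'=DA$, then $U=T_1$ and $s=S\otimes\omega[1]$ for a simple $A$-module $S$. By heredity, the only case to check is $i=3$ with $S=L[1]$ and $t$ a sheaf. The group in question is then $\mathrm{Ext}^1(L\otimes\omega,t)$. Since $\mathrm{Ext}^1(T,L)\ne0$, we have $\mu L\le p$. Since $\mathrm{Hom}(T_1,t)\ne0$, we have $\mu t>p$. So the group vanishes by (T2).

**Step 2.** *Every simple functor $S_X$ on $\mathcal C$ has projective dimension at most $2n+1$.*

Let $X$ be an indecomposable summand of $U'^{\boxtimes n}$. The corresponding simple $\mathrm{End}(U'^{\boxtimes n})$-module is $s=s_1\boxtimes\cdots\boxtimes s_n$, where each $s_i$ is $U'$-simple. Its projective resolution is a complex $P'$ over $\operatorname{add}U'^{\boxtimes n}$ in degrees $[-2n,0]$. If $U'=T$, then $\mathrm{Hom}(-,P')$ already resolves $S_X$, by (9).

Otherwise let $U$ be the predecessor of $U'$. By Step 1, $s$ is also represented by a complex $P$ over $\operatorname{add}U^{\boxtimes n}$ in degrees $[-2n,0]$. By (9) there are no higher extensions from terms of $P$ to terms of $P'$. So the isomorphism $P\cong P'$ in $\mathcal D$ is represented by a chain map.

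Let $Q$ be the cone of this chain map. It is a complex over $\mathcal C$ in degrees $[-2n-1,0]$. For $U''$ in (8), we compute $\mathrm{Hom}(U''^{\boxtimes n},Q)$ using (9).

- If $U''>U'$, every term is zero.
- If $U''=U'$, only $P'$ contributes. The cohomology is the simple module at $X$, in degree $0$.
- If $U''\le U$, the complexes $\mathrm{Hom}(U''^{\boxtimes n},P)$ and $\mathrm{Hom}(U''^{\boxtimes n},P')$ both compute $R\mathrm{Hom}(U''^{\boxtimes n},s)$. So the cone is acyclic.

Hence $\mathrm{Hom}(-,Q)$ is a projective resolution of $S_X$.

**Step 3.** By Step 2 and (1), every finitely presented covariant functor on $\mathcal C$ has projective dimension at most $2n+1$. This includes the simple covariant functors, which are finitely presented by the dual of Step 1 in §2. By the dual of (1), every finitely presented contravariant functor also has projective dimension at most $2n+1$.

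Finally, let $M$ be a $\Lambda$-module with injective copresentation $0\to M\to I^0\to I^1$. Since $I^0,I^1\in\mathcal C$, the functor $\mathrm{Hom}(-,M)|_{\mathcal C}$ is a second syzygy. So its projective dimension is at most $2n-1$. Since $\Lambda\in\mathcal C$, its projective resolution comes from an exact $\mathcal C$-resolution of $M$ of the same length. ∎

## 7. Sharpness and what remains open

**Theorem B is sharp for every $n\ge2$.** Let $\mathcal C$ be as in Theorem A(2). Every indecomposable of $\mathcal C$ lies in $\mathcal P_n(\mathcal C)$, and infinitely many have projective dimension at most $n$. By Lemma 2.1 with $M=\Lambda$, these all lie in $[G]_{n+1}$ for a single module $G$.

**The examples are not cluster tilting.** Let $y\in\mathbb Y$ be a closed point with trivial stabilizer. The $\Lambda$-module $\mathcal O_y$ satisfies $\mathrm{Ext}^i(\mathcal C,\mathcal O_y)=0$ for $0<i<n$, where $\mathcal C$ is the subcategory of §6. It has self-extensions, so it is not in $\mathcal C$. By (7), the same holds for $\rho\mathcal O_y$ and the subcategory of §5.

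Question 1 therefore remains open. By Corollary C, it is equivalent to asking whether an algebra with an $n$-cluster tilting subcategory, $n\ge2$, must have representation dimension at most $n+1$. By Theorem A, it cannot be settled through Question 2, and its analogue for precluster tilting subcategories is false.
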